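\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{On almost $k$-covers of hypercubes\\ by nonnegative hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An almost $k$-cover of $\{0,1\}^n$ is a family of affine hyperplanes that misses $\vec 0$ and covers every other vertex at least $k$ times. Clifton and Huang conjectured that for fixed $k$ and large $n$, the smallest such family has $n+\binom k2$ members. Sauermann and Wigderson proved a lower bound of $n+2k-3$, and showed that no argument using only the orders of vanishing of a polynomial can do better.

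We prove the conjecture, for every $k$, for hyperplanes $a_1x_1+\cdots+a_nx_n=1$ with nonnegative real coefficients. The proof is combinatorial. For such hyperplanes we also give a Griesmer-type bound valid in every dimension, and show that the minimum is $n+(1+o(1))k\ln k$ when $k\le n\le k^{1+o(1)}$.
\end{abstract}

\section{Introduction}

A classical theorem of Alon and F\"uredi \cite{alon-furedi}, closely tied to the Combinatorial Nullstellensatz \cite{nullstellensatz}, says that $n$ affine hyperplanes are needed to cover all the vertices of the cube $Q^n=\{0,1\}^n$ other than $\vec 0$, if $\vec 0$ must stay uncovered. Clifton and Huang \cite{clifton-huang} asked what happens with multiplicities. An {\it almost $k$-cover} of $Q^n$ is a multiset of affine hyperplanes, none containing $\vec 0$, such that every other vertex lies on at least $k$ of them. Its minimum size is denoted by $f(n,k)$.

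The $n$ hyperplanes $x_i=1$ cover a vertex with $t$ ones exactly $t$ times. Adding $k-t$ copies of $x_1+\cdots+x_n=t$ for each $t<k$ gives
\begin{equation}\label{eq_upper}
f(n,k)\le n+\binom k2.
\end{equation}
Clifton and Huang conjectured that equality holds once $n$ is large in terms of $k$. Using the punctured Nullstellensatz of Ball and Serra \cite{ball-serra}, they confirmed this for $k\le3$. Alon gave a Ramsey argument, included in \cite{clifton-huang}, which settles the case of covers that contain all the hyperplanes $x_i=1$. For general covers, Sauermann and Wigderson \cite{sauermann-wigderson} proved that $f(n,k)\ge n+2k-3$ for $k\ge2$ and $n\ge 2k-3$. They also found a polynomial of degree $n+2k-3$ that is nonzero at $\vec 0$ and vanishes to order $k$ at all the other vertices. So for $k\ge4$, the conjectured bound cannot be deduced from the orders of vanishing of the product of the defining equations. See \cite{hww} for an extension to larger grids, and \cite{das} for the regime in which $k$ is large compared with $n$.

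A hyperplane that misses $\vec 0$ has a unique equation $a_1x_1+\cdots+a_nx_n=1$. We call it {\it nonnegative} if $a_i\ge0$ for every $i$, and we write $f_+(n,k)$ for the minimum size of an almost $k$-cover by nonnegative hyperplanes. The cover in \eqref{eq_upper} is of this kind, as are the optimal fractional covers and the optimal almost $4$-covers of $Q^3$, $Q^4$ and $Q^5$ given in \cite{clifton-huang}. Saxton \cite{saxton} studied essential covers of the cube under the same sign condition. To our knowledge, no lower bound better than $n+2k-3$ was known for $f_+(n,k)$ with $k$ fixed and $n$ large. Our main result determines it exactly.

\begin{theorem}\label{thm_main}
For every $k\ge1$ there exists $n_0(k)$ such that for all $n\ge n_0(k)$,
$$f_+(n,k)=n+\binom k2.$$
\end{theorem}

Apart from the signs, nothing is assumed about the cover. The coefficients are arbitrary nonnegative reals, the supports may have any size, and the cover need not contain any hyperplane $x_i=1$. This is the main difference from Alon's setting. There, only boundedly many hyperplanes are unknown, so Ramsey's theorem can be applied to them directly. Here all of the roughly $n$ hyperplanes are unknown, and most of the work goes into isolating a bounded subfamily to which a Ramsey argument applies.

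Our second result concerns smaller dimensions, where the answer is different. Its lower bound has the same shape as the Griesmer bound for linear codes \cite{griesmer}.

\begin{theorem}\label{thm_small}
(i) For all $n,k\ge1$,
$$f_+(n,k)\ge\sum_{t=1}^n\left\lceil\frac kt\right\rceil.$$
In particular, $f_+(n,k)\ge n+k\ln k-k$ whenever $n\ge k$.\\
(ii) For every $\varepsilon>0$ there exists $C$ such that for all $n\ge k\ge C$,
$$f_+(n,k)\le n+(1+\varepsilon)k\ln k+Ck\ln(en/k).$$
\end{theorem}

It follows that $f_+(n,k)=n+(1+o(1))k\ln k$ when $k\to\infty$ and $k\le n\le k^{1+o(1)}$. It also follows that $n_0(k)$ in Theorem \ref{thm_main} must be at least exponential in $k$.

In Section \ref{sec_peel} we introduce the operation of deleting coordinates, on which both lower bounds rest, and prove Theorem \ref{thm_small}. Section \ref{sec_main} is devoted to Theorem \ref{thm_main}. We finish with some remarks and questions, including a discussion of negative coefficients, for which we do not settle the conjecture.

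\section{Nonnegative almost $k$-covers in every dimension}\label{sec_peel}

We identify the vertices of $Q^n$ with the subsets of $[n]$. Let $\cH$ be an almost $k$-cover by nonnegative hyperplanes, with repeated hyperplanes treated as distinct members. If $H\in\cH$ has equation $a_1x_1+\cdots+a_nx_n=1$, we write
$$H(X)=\sum_{i\in X}a_i\qquad\text{and}\qquad H(i)=a_i.$$
Thus $H$ covers $X$ exactly when $H(X)=1$. We say that $H$ is {\it alive} on $X$ if $H(X)\ge1$, and {\it dead} on $X$ otherwise. A hyperplane that is dead on $X$ is dead on every subset of $X$. Deleting $V$ from $X$ {\it kills} $H$ if $H$ is alive on $X$ and dead on $X\setminus V$. The {\it excess} of $X$ is
$$\nu(X)=\#\{H\in\cH: H\text{ is alive on }X\}-|X|.$$
Note that $\nu(\emptyset)=0$ and $\nu([n])\le|\cH|-n$.

\begin{lemma}\label{lem_peel}
If $H$ covers $X$ and $v\in X$ satisfies $H(v)>0$, then deleting $v$ from $X$ kills $H$. Moreover, every nonempty $X$ has an element whose deletion kills at least $\lceil k/|X|\rceil$ hyperplanes.
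\end{lemma}
\begin{proof}
The first statement holds because $H(X\setminus\{v\})=1-H(v)<1$. For the second, at least $k$ hyperplanes cover $X$, and each of them is positive on some element of $X$. So some element serves at least $\lceil k/|X|\rceil$ of them.
\end{proof}

Deleting elements in this way is analogous to the peeling decoder for LT codes \cite{luby}, with the hyperplanes that cover the current set playing the part of the ripple. By Lemma \ref{lem_peel}, any set can be shrunk to $\emptyset$ one element at a time without ever increasing its excess. Hence $\nu(X)\ge0$ for all $X$.

\begin{proof}[Proof of Theorem \ref{thm_small}]
(i) Start from $[n]$ and delete elements one at a time according to Lemma \ref{lem_peel}. The deletion from a set of size $t$ kills at least $\lceil k/t\rceil$ hyperplanes, and no hyperplane is killed twice. For $n\ge k$, the resulting sum is at least $(n-k)+\sum_{t=1}^k k/t\ge n+k\ln k-k$.

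(ii) The hyperplanes $x_i=1$ cover every set of size at least $k$ often enough. For the smaller sets we use random hyperplanes with coefficients $0$ and $1$, the type used in the fractional cover of \cite{clifton-huang}. Fix $0<\delta\le1/3$, and put
$$z=\frac{\delta^2k}{n},\qquad b=\frac2\delta\ln\frac1z.$$
Take a Poisson process on $(0,1]$ whose intensity is $(1+6\delta)k\,dp/p$ on $[\delta/k,1]$, together with a point mass $ebk$ at $p=1/k$. For each point $p$ of the process, choose a set $R\subseteq[n]$ by including each element independently with probability $p$. If $R\ne\emptyset$, add the hyperplane $\sum_{i\in R}x_i=1$ to the cover.

Such a hyperplane covers a given set of size $t$ with probability $tp(1-p)^{t-1}$. So for $1\le t<k$, the number $N$ of random hyperplanes covering a given $t$-set is a Poisson variable with mean
$$\lambda=(1+6\delta)k\left(1-\frac\delta k\right)^t+ebt\left(1-\frac1k\right)^{t-1}\ge(1+3\delta)k+bt.$$
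Since $1-e^{-\delta}\ge\delta(1-\delta/2)$ and $(1+3\delta)(1-\delta/2)\ge1+2\delta$, we get
$$\mathbb P(N<k)\le e^{\delta k}\,\mathbb E\,e^{-\delta N}=e^{\delta k-\lambda(1-e^{-\delta})}\le e^{-2\delta^2k-\delta bt/2}=e^{-2\delta^2k}z^t.$$
Summing over all sets, the probability that we fail to obtain an almost $k$-cover is at most $e^{-2\delta^2k}(1+z)^n\le e^{-\delta^2k}$.

The expected number of points of the process is $M=(1+6\delta)k\ln(k/\delta)+ebk$. By Markov's inequality, there are at most $(1+\delta)M$ of them with probability at least $\delta/(1+\delta)$, and this exceeds $e^{-\delta^2k}$ for large $k$. Therefore $f_+(n,k)\le n+(1+\delta)M$. It remains to choose $\delta$ small in terms of $\varepsilon$.
\end{proof}

\section{Nonnegative almost $k$-covers in high dimension}\label{sec_main}

In this section we prove Theorem \ref{thm_main}. The upper bound is the construction in \eqref{eq_upper}, and for $k\le2$ the lower bound follows from Theorem \ref{thm_small}(i). So we fix $k\ge3$, let $c=\binom k2-1$, and suppose that $\cH$ is an almost $k$-cover of $Q^n$ by at most $n+c$ nonnegative hyperplanes.

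We first pass to a large set whose excess cannot be lowered without making the set much smaller. For $1\le s\le n$, let
$$\mu(s)=\min\{\nu(X):X\subseteq[n],\ |X|\ge s\}.$$
This is a nondecreasing function with values in $\{0,1,\dots,c\}$. Let $F(s)>s$ be the function, depending only on $s$ and $k$, that is supplied by Lemma \ref{lem_ramsey} below. Define $s_0=1$ and $s_{i+1}=F(s_i)$, and assume that
$$n\ge n_0(k):=s_{c+1}.$$
Two consecutive terms among $\mu(s_0),\dots,\mu(s_{c+1})$ are equal. So we can fix $s$ and $\gamma\le c$ with
$$\mu(s)=\mu(F(s))=\gamma.$$
Call a set $X$ {\it critical} if $|X|\ge s$ and $\nu(X)=\gamma$. There is a critical set of size at least $F(s)$. Our goal is to show that $\gamma\ge\binom k2$, which is a contradiction.

\begin{lemma}\label{lem_critical}
Let $X$ be a critical set.\\
(i) If $V\subseteq X$ and $|X\setminus V|\ge s$, then deleting $V$ from $X$ kills at most $|V|$ hyperplanes.\\
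(ii) Suppose that $|X|>s$, that $H$ covers $X$, and that $v\in X$ satisfies $H(v)>0$. Then $X\setminus\{v\}$ is critical, and $H$ is the only hyperplane killed by deleting $v$. Every other hyperplane that covers $X$ also covers $X\setminus\{v\}$.
\end{lemma}
\begin{proof}
Part (i) restates the inequality $\nu(X\setminus V)\ge\gamma$. In (ii), deleting $v$ kills $H$ by Lemma \ref{lem_peel}. By (i) it kills nothing else, so the excess is unchanged. Any other hyperplane covering $X$ must vanish at $v$, or it would be killed too.
\end{proof}

The next lemma is the key step. It says that a large critical set is covered many times. Otherwise, we could start three separate sequences of deletions and continue each through more than a third of the set. Two of them would have to meet, and their first meeting would kill too many hyperplanes.

\begin{lemma}\label{lem_collision}
A critical set that is covered by exactly $r$ hyperplanes has fewer than $2^r(3s+6)$ elements.
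\end{lemma}
\begin{proof}
We show that for every critical set $X$ with $|X|\ge3s+6$, there is a critical set of size at least $|X|/2$ that is covered by fewer hyperplanes than $X$. This suffices: starting from a counterexample to the lemma, we could apply it repeatedly and reach a nonempty set that is not covered at all.

Let $\cC$ be the family of hyperplanes covering $X$. Since $k\ge3$, we can choose distinct members $H_1,H_2,H_3$ of $\cC$. Let $q=\lfloor|X|/3\rfloor+1$, so that
$$3q>|X|,\qquad q\le|X|/2,\qquad |X|-2q\ge s.$$
For each $i\in\{1,2,3\}$, run the following process for up to $q$ steps, starting from $X$. At each step, choose a hyperplane that covers the current set and does not belong to $\cC\setminus\{H_i\}$, and delete an element of the current set on which it is positive. By Lemma \ref{lem_critical}(ii), the current set stays critical, and it is always covered by all the members of $\cC\setminus\{H_i\}$. If the process gets stuck, then the current set is covered by exactly $|\cC|-1$ hyperplanes, and we are done.

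Suppose that all three processes complete $q$ steps. As $3q>|X|$, two of them delete a common element, say the first two. Let $v_1,\dots,v_q$ and $G_1,\dots,G_q$ be the elements and the hyperplanes chosen by the first process. Let $v'_1,\dots,v'_q$ and $G'_1,\dots,G'_q$ be those chosen by the second. Within one process the hyperplanes are distinct, since each is killed at the step where it is chosen. All of them are alive on $X$. Choose $a$ and $b$, with $a+b$ as small as possible, such that $v_a=v'_b$ or $G_a=G'_b$.

First suppose that $G_a\ne G'_b$, so that $v_a=v'_b$. The set $\{v_1,\dots,v_a,v'_1,\dots,v'_b\}$ has $a+b-1$ elements. Deleting it from $X$ kills $G_1,\dots,G_a,G'_1,\dots,G'_b$, which are $a+b$ distinct hyperplanes by the minimality of $a+b$. This contradicts Lemma \ref{lem_critical}(i).

Now suppose that $G_a=G'_b=G$. The sets $U=\{v_1,\dots,v_{a-1}\}$ and $U'=\{v'_1,\dots,v'_{b-1}\}$ are disjoint, and $G$ covers both $X\setminus U$ and $X\setminus U'$. The first process uses no member of $\cC$ other than $H_1$, and the second uses none other than $H_2$. Hence $G\notin\cC$, and so $G(X)>1$. It follows that $G(U')=G(X)-1>0$, and
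$$G(X\setminus(U\cup U'))=1-G(U')<1.$$
Thus deleting the $a+b-2$ elements of $U\cup U'$ kills the $a+b-1$ distinct hyperplanes $G_1,\dots,G_{a-1},G'_1,\dots,G'_{b-1},G$. This again contradicts Lemma \ref{lem_critical}(i).
\end{proof}

From now on, fix a critical set $Y$ with $|Y|\ge F(s)$. Using Lemma \ref{lem_critical}(ii), delete elements of $Y$ one at a time until a critical set $Z$ of size $s$ remains. For $v\in Y\setminus Z$, let $H_v$ be the unique hyperplane killed when $v$ was deleted. Then $H_v(v)>0$, and the hyperplanes alive on $Y$ are precisely the $s+\gamma$ hyperplanes alive on $Z$ together with the $H_v$.

Call a set $K$ {\it closed} if $Z\subseteq K\subseteq Y$ and $K$ contains every $v\in Y\setminus Z$ for which $H_v$ is alive on $K$. The set $Z$ is closed, and an intersection of closed sets is closed. For a closed set $K$, let $\cG_K$ be the family of hyperplanes alive on $K$. For $A\subseteq Y$, let $\langle A\rangle_K$ be the smallest set $S$ with $A\subseteq S\subseteq Y$ such that
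\begin{equation}\label{eq_closure}
v\in Y\setminus K\ \text{ and }\ H_v\text{ is alive on }S\quad\Longrightarrow\quad v\in S.
\end{equation}
It is obtained from $A$ by adding the elements demanded by \eqref{eq_closure} until there are none left. So it is monotone in $A$, and $\langle A\rangle_K\cap K=A\cap K$. Finally, for $P\subseteq Y$, write $\cl(P)=\langle Z\cup P\rangle_Z$ for the smallest closed set containing $P$.

\begin{lemma}\label{lem_closed}
Let $K$ be a closed set, and let $L=2^{s+k+c}(3s+6)$.\\
(i) The set $K$ is critical, so $|\cG_K|=|K|+\gamma$. The hyperplanes outside $\cG_K$ that are alive on $Y$ are the $H_v$ with $v\in Y\setminus K$.\\
(ii) For every $A\subseteq Y$, at most $|A\setminus K|$ hyperplanes outside $\cG_K$ cover $\langle A\rangle_K$.\\
(iii) If $P\subseteq Y$ and $|P|\le k-1$, then $|\cl(P)|\le L$.
\end{lemma}
\begin{proof}
(i) A hyperplane alive on $K$ is either alive on $Z$ or of the form $H_v$ with $v\in K\setminus Z$. There are $|K|+\gamma$ such hyperplanes. Since $|K|\ge s$, we have $\nu(K)\ge\gamma$, so all of them are alive on $K$.

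(ii) Suppose that $H\notin\cG_K$ covers $S=\langle A\rangle_K$. By (i), $H=H_v$ for some $v\in Y\setminus K$, and $v\in S$ by \eqref{eq_closure}. Since $H_v(v)>0$, the hyperplane $H_v$ is dead on $S\setminus\{v\}$. Therefore $S\setminus\{v\}$ also satisfies \eqref{eq_closure}. The minimality of $S$ now forces $v\in A$.

(iii) The set $\cl(P)$ is closed, and hence critical. By (ii), applied with $K=Z$, it is covered by at most $s+\gamma+k-1$ hyperplanes. The bound follows from Lemma \ref{lem_collision}.
\end{proof}

We now have sets of bounded size that are covered mostly by a bounded family of hyperplanes, so Ramsey's theorem \cite{ramsey} can be applied.

\begin{lemma}\label{lem_ramsey}
If $F(s)$ is sufficiently large in terms of $s$ and $k$, then there are a closed set $K$ and a set $W\subseteq Y\setminus K$ with $|W|\ge k$ that have the following properties.\\
(a) The set $K$ is the intersection of the sets $\cl(P)$ over all $(k-1)$-element subsets $P$ of $W$.\\
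(b) For every $B\subseteq K$ and $H\in\cG_K$, and for $P\subseteq W$ with $|P|\le k-1$, whether $H(\langle B\cup P\rangle_K)$ is less than, equal to or greater than $1$ depends on $P$ only through $|P|$.
\end{lemma}
\begin{proof}
For $W\subseteq Y$ with $|W|\ge k$, let $K(W)$ be the intersection described in (a). It is closed, it has at most $L$ elements by Lemma \ref{lem_closed}(iii), and it can only grow when $W$ is replaced by a subset.

Let $W_0=Y\setminus Z$. Given $W_i$, put $K=K(W_i)$, and color each subset $P$ of $W_i\setminus K$ of size at most $k-1$ by the list of the signs of $H(\langle B\cup P\rangle_K)-1$, over all $B\subseteq K$ and $H\in\cG_K$. The number of colors is at most $3^{2^L(L+c)}$, which depends only on $s$ and $k$. Applying Ramsey's theorem to the subsets of each size $1,\dots,k-1$ in turn, we obtain $W_{i+1}\subseteq W_i\setminus K$ on which the color of $P$ depends only on $|P|$. Moreover, $W_{i+1}$ has any prescribed size provided that $W_i$ is large enough in terms of that size, $s$ and $k$.

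We choose $F(s)$ so that this step can be performed $L$ times, with $|W_L|\ge k$. The sets $K(W_0)\subseteq K(W_1)\subseteq\cdots\subseteq K(W_L)$ are nonempty and have at most $L$ elements, so $K(W_i)=K(W_{i+1})$ for some $i$. Then $K=K(W_i)$ and $W=W_{i+1}$ satisfy both (a) and (b).
\end{proof}

Fix $K$ and $W$ as in Lemma \ref{lem_ramsey}. For $B\subseteq K$ and $P\subseteq W$ with $|P|\le k-1$, write
$$X(B,P)=\langle B\cup P\rangle_K.$$
This set is monotone in both $B$ and $P$, and $X(B,P)\cap K=B$. Also $X(B,\emptyset)=B$, because no $H_v$ with $v\notin K$ is alive on $K$. If $P\subseteq P^+\subseteq W$ and $|P^+|=k-1$, then $\cl(P^+)$ is closed and contains $K\cup P$. Hence
\begin{equation}\label{eq_inside}
X(B,P)\subseteq\cl(P^+).
\end{equation}

\begin{lemma}\label{lem_levels}
Let $B\subseteq K$ and $1\le t\le k-1$. Suppose that $H\in\cG_K$ satisfies $H(B)=0$ and covers $X(B,P)$ for some $t$-element set $P\subseteq W$. Then $H$ is dead on $X(B,P')$ for every $(t-1)$-element set $P'\subseteq W$.
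\end{lemma}
\begin{proof}
Suppose not. By monotonicity and property (b), $H$ covers $X(B,P)$ for all $P\subseteq W$ of size $t$ or $t-1$. For such $P$, let $S(P)$ be the set of elements of $X(B,P)$ on which $H$ is positive. If $P'\subset P$ have sizes $t-1$ and $t$, then $S(P')\subseteq S(P)$ and $H(S(P'))=H(S(P))=1$. Therefore $S(P')=S(P)$.

Any two $t$-element subsets of $W$ are joined by a sequence of $t$-element subsets in which consecutive ones share $t-1$ elements. So $S(P)$ is one and the same set $S$ for all of them. By \eqref{eq_inside}, $S\subseteq\cl(P^+)$ for every $(k-1)$-element set $P^+\subseteq W$, and so $S\subseteq K$ by property (a). But then $S\subseteq X(B,P)\cap K=B$, which gives $1=H(S)\le H(B)=0$, a contradiction.
\end{proof}

We can now count the members of $\cG_K$. The count is modelled on Alon's argument, with additional steps that remove the elements of $K$.

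\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix subsets $P_0\subset P_1\subset\cdots\subset P_{k-1}$ of $W$ with $|P_t|=t$. We move from the pair $(B,t)=(K,k-1)$ to the pair $(\emptyset,0)$. Each move either deletes one element of $B$ or lowers $t$ by one. The set $X(B,P_t)$ shrinks at every move, so no hyperplane is killed twice.

Suppose that we are at $(B,t)\ne(\emptyset,0)$. The set $X(B,P_t)$ is nonempty, so at least $k$ hyperplanes cover it. By Lemma \ref{lem_closed}(ii), at least $k-t\ge1$ of them belong to $\cG_K$. There are two cases.

If one of these members of $\cG_K$ is positive on some $v\in B$, we move to $(B\setminus\{v\},t)$. The new set is contained in $X(B,P_t)\setminus\{v\}$, so this move kills at least one member of $\cG_K$.

Otherwise, every $H\in\cG_K$ that covers $X(B,P_t)$ has $H(B)=0$. Then $t\ge1$, because $X(B,P_0)=B$. We move to $(B,t-1)$. By Lemma \ref{lem_levels}, this move kills at least $k-t$ members of $\cG_K$.

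By the time we reach $(\emptyset,0)$, we have made $|K|$ moves of the first kind, and one move of the second kind for each $t=1,\dots,k-1$. Together with Lemma \ref{lem_closed}(i), this gives
$$|K|+\gamma=|\cG_K|\ge|K|+\sum_{t=1}^{k-1}(k-t)=|K|+\binom k2.$$
This contradicts $\gamma\le c=\binom k2-1$. Hence for $n\ge n_0(k)$, every almost $k$-cover of $Q^n$ by nonnegative hyperplanes has at least $n+\binom k2$ members.
\end{proof}

\section{Concluding Remarks}

We have proved the Clifton--Huang conjecture for nonnegative hyperplanes, but not for hyperplanes with arbitrary signs. The obstacle is that a hyperplane with a negative coefficient may cover both a set $X$ and a subset of $X\setminus\{v\}$, for every $v\in X$. Then no single deletion disposes of it. This is a real difference between the two problems. Theorem \ref{thm_small}(i) gives $f_+(3,7)\ge14$, whereas $f(3,7)=13$ by \cite{clifton-huang}, and the optimal cover given there uses the hyperplane $x_2+x_3-x_1=1$.

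Theorem \ref{thm_main} does restrict the form of any smaller cover. Suppose that an almost $k$-cover has exactly $r<k$ members that are not nonnegative. Discarding them leaves an almost $(k-r)$-cover, so for large $n$ the original cover has at least $n+r+\binom{k-r}2$ members. Suppose instead that negative coefficients occur on only $z$ of the variables. Setting these variables to zero shows that the cover has at least $n-z+\binom k2$ members, provided that $n-z\ge n_0(k)$. So when $n$ is sufficiently large in terms of $k$, a cover of size $n+o(k^2)$ must have negative coefficients in at least $(1-o(1))k$ hyperplanes and on at least $(1/2-o(1))k^2$ variables.

Our proof applies Ramsey's theorem many times, and the resulting $n_0(k)$ is enormous. In the other direction, Theorem \ref{thm_small} only shows that $n_0(k)$ is at least exponential.

\begin{question}
Does Theorem \ref{thm_main} hold with $n_0(k)=2^{k^{O(1)}}$?
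\end{question}

Theorem \ref{thm_small}(ii) and the construction in \eqref{eq_upper} show that $f_+(n,k)-n=O(\min\{k^2,k\log n\})$ for $n\ge k\ge2$. By our two lower bounds, this has the right order of magnitude when $n$ is at most polynomial in $k$, and also when $n\ge n_0(k)$. It would be interesting to close the gap between these ranges.

\begin{question}
Is it true that $f_+(n,k)-n=\Theta(\min\{k^2,k\log n\})$ for all $n\ge k\ge2$?
\end{question}

\end{document}
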